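\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\BA}{\mathbb A}\newcommand{\BF}{\mathbb F}\newcommand{\BG}{\mathbb G}
\newcommand{\BP}{\mathbb P}\newcommand{\BQ}{\mathbb Q}\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}\newcommand{\CC}{\mathcal C}\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}\newcommand{\CH}{\mathcal H}\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}\newcommand{\CX}{\mathcal X}\newcommand{\CY}{\mathcal Y}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\an}{{\rm an}}\newcommand{\ur}{{\rm ur}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\spe}{sp}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
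\newtheorem{Main}{Theorem}\renewcommand{\theMain}{\Alph{Main}}
\newenvironment{Proof}[1][Proof]{\noindent{\bf #1.}\ }{\hfill$\square$\par\medskip}

\begin{document}
\title{Reduction of Wild Coverings\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y\to X$ be a Galois covering with a finite $p$-group over a $p$-adic field, and suppose that $X$ and the branch divisor have strictly semistable reduction. We show, in every dimension, that the Berkovich space of $Y$ deformation retracts onto the inverse image of the skeleton of~$X$. If the reduction is good, this space is contractible, and all unit roots of Frobenius on $Y$ come from a subcovering with \'etale reduction. This extends a theorem of Raynaud on curves, and it requires no semistable model of~$Y$. For nondegenerate double coverings of a torus in residue characteristic~$2$ we compute the homotopy type explicitly. The remaining assertion of Raynaud's theorem, potentially good reduction of the cohomology, is shown to fail for surfaces.
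\end{abstract}

\tableofcontents

\section{Introduction}

{\bf 1.1 Motivation and strategy:}
Gehrunger and Pink \cite{GP} compute the stable reduction of a hyperelliptic curve $z^2=f(x)$ in residue characteristic~$2$. Its irreducible components are of two kinds. Those of the first kind lie over the tree spanned by the branch points, and they can be read off from an approximation of $f$ by a square. Those of the second kind are hidden inside residue classes, and locating them requires the zeros of a polynomial of large degree. By a theorem of Raynaud \cite{Ray}, the hidden components contribute neither loops to the dual graph nor anything to the $2$-rank. This is why the toric rank of the jacobian can be computed without finding them.

Raynaud's theorem applies to any Galois covering of curves whose group is a $p$-group, where $p$ is the residue characteristic. If the base curve has good reduction and the branch points stay distinct, it asserts that
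\begin{itemize}
\item[(i)] the dual graph of the stable reduction is a tree,
\item[(ii)] the hidden components have $p$-rank $0$, and
\item[(iii)] the jacobian has potentially good reduction.
\end{itemize}
The purpose of this article is to find out what happens in higher dimension. There, semistable models are not known to exist in general, and the normalization of a smooth model in a wild covering can be very singular. But all three assertions have a meaning without a model. The dual graph becomes the homotopy type of the Berkovich space, the $p$-rank becomes the slope zero part of $p$-adic cohomology, and (iii) says that inertia acts on $\ell$-adic cohomology through a finite quotient. We prove that (i) and (ii) hold in every dimension, and that (iii) fails in dimension~$2$.

Both positive results rest on the fact that a proper subgroup of a $p$-group lies in a normal subgroup of index~$p$. For (i), this forces a connected covering of a polydisc to have only one point over the Gauss point, so that Berkovich's retraction along growing polydiscs lifts to the covering. For (ii), it provides a local fibration into curves along all of which the covering stays totally ramified, which allows an induction on the dimension.

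\medskip
{\bf 1.2 Overview:}
Let $K$ be an algebraic closure of $\BQ_p$, with valuation ring $R$, residue field $k$, and valuation $v$ normalized by $v(p)=1$. For a variety $X$ over $K$ we write $X^\an$ for its Berkovich space over the completion of~$K$.

A \emph{semistable pair} $(\CX,\CD)$ consists of a connected proper $R$-scheme $\CX$ and a divisor $\CD$, such that Zariski locally $\CX$ is \'etale over
\[\Spec R[x_0,\ldots,x_m,z_{m+1},\ldots,z_n]/(x_0\cdots x_m-a)\tag{$*$}\]
with $0\ne a\in R$, and $\CD$ is defined by a product of some of the~$z_j$. The pair is \emph{smooth} if $\CX$ is smooth over~$R$. We denote its generic fiber by $(X,D)$, and by $S\subset X^\an$ the skeleton of $\CX$, which is a copy of the dual complex of the special fiber~$\CX_k$.

Throughout, $G$ is a finite $p$-group. A \emph{$G$-covering} $\pi\colon Y\to X$ of $(X,D)$ is the normalization of $X$ in a $G$-torsor over $X\smallsetminus D$.

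\begin{Main}\label{A}
For any $G$-covering of the generic fiber of a semistable pair, there is a $G$-equivariant strong deformation retraction of $Y^\an$ onto $\pi^{-1}(S)$. If the pair is smooth and $Y$ is connected, then $Y^\an$ is contractible.
\end{Main}

For a smooth projective variety $Z$ over $K$, let $H^i(Z,\BQ_p)^\ur$ be the space of classes that are fixed by some open subgroup of the inertia group of a field of definition. It corresponds to the slope zero part of the associated Frobenius module; see \cite[Prop.\,1.1]{Wu}. Its dimension is thus the number of unit roots.

\begin{Main}\label{B}
Let $(\CX,\CD)$ be a smooth projective pair, $Y$ a connected $G$-covering of $(X,D)$, and $\tilde Y\to Y$ a projective resolution of singularities. Let $\CX'$ be the largest connected finite \'etale covering of $\CX$ whose generic fiber lies between $Y$ and~$X$. Then for every $i$ the natural map is an isomorphism
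\[H^i(\CX'_k,\BQ_p)\ \xrightarrow{\ \sim\ }\ H^i(\tilde Y,\BQ_p)^\ur.\]
\end{Main}

Unlike Theorem \ref{A}, this is proved only over a base with good reduction. Neither theorem produces a semistable model of~$Y$.

\medskip
{\bf 1.3 Double coverings:}
For $p=2$ the result becomes explicit. Let $f$ be a Laurent polynomial in $n$ variables over $K$, whose Newton polytope $\Delta$ has dimension~$n$. Assume that $f$ is \emph{nondegenerate}, that is, all its initial forms define smooth, possibly empty, hypersurfaces in the torus over the residue field. Call an exponent \emph{even} if it lies in $2\BZ^n$, and let $f_e$ be the sum of the terms of $f$ with even exponent. One can write $f=h^2+g$, where $g$ has no terms with even exponent. Set
\[f^\sharp\ :=\ g+4f_e.\]
Call $m\in\BZ^n$ a \emph{vertex} of $f^\sharp$ if some initial form of $f^\sharp$ is a multiple of $x^m$ by a constant.

\begin{Main}\label{C}
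The Berkovich space of the double covering $z^2=f$ of $\BG_m^n$ is homotopy equivalent to a wedge of spheres of dimension~$n$, with one sphere for each even vertex of $f^\sharp$ in the interior of~$\Delta$.
\end{Main}

Double coverings also yield the counterexample to (iii).

\begin{Main}\label{D}
For $p=2$ there is a curve of degree $12$ in $\BP^2_R$, smooth over $R$, such that the double covering $Y$ of $\BP^2_K$ branched along it has the following property. For every odd prime $\ell$, inertia acts on $H^2(Y,\BQ_\ell)$ with infinite image.
\end{Main}

{\bf 1.4 Structure of the paper:}
Chapter \ref{Top} is devoted to Theorem~\ref{A}. Section \ref{Good} treats coverings of spaces with good reduction, Section \ref{Balls} recalls the retraction of the base, and Section \ref{Lift} lifts it. In Chapter \ref{Unit} we show that the singularities of the normalization of a smooth model are acyclic for $\BQ_p$-cohomology (Theorem \ref{Local}) and deduce Theorem~\ref{B}. Chapter \ref{Double} contains the proof of Theorem~\ref{C}. The examples in Chapter \ref{Examples} include moduli spaces of hyperelliptic curves and the surface of Theorem~\ref{D}.

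\medskip
{\bf 1.5 Relation with other work:}
After Raynaud \cite{Ray}, the reduction of wild coverings of curves was made explicit by Lehr and Matignon \cite{LM}, Arzdorf and Wewers \cite{AW}, Fiore and Yelton \cite{FY}, and Gehrunger and Pink \cite{GP}. Hippold \cite{Hip} studies it in families. The decomposition $f=h^2+g$ above generalizes the odd decompositions of \cite[\S3.2]{GP}, and Theorem \ref{C} is a higher dimensional counterpart of the count of loops in \cite[\S4.6]{GP}.

The retraction of $X^\an$ is due to Berkovich \cite{Ber99}. Hrushovski and Loeser \cite{HL} prove that the Berkovich space of any quasi-projective variety retracts onto some finite complex. Ducros \cite{Duc12} shows that inverse images of toric skeleta are piecewise linear, and Waeterschoot \cite{Wae} studies the maps of skeleta induced by finite morphisms of toroidal models. The point of Theorem \ref{A} is that for a $p$-group the inverse image of the given skeleton is already large enough.

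The use of Taylor expansions in Lemma \ref{Split} follows Dwork's transfer principle. The induction in Chapter \ref{Unit} uses de Jong's method of fibering by curves \cite{dJ}, with the stable modification theorem of Temkin \cite{Tem}. Our notion of acyclicity is modeled on the Witt-rational singularities of Blickle and Esnault \cite{BE}. For related results on smooth varieties with finite coefficients, assuming resolution of singularities, see H\"ubner \cite{Hub}.

\section{The homotopy type}\label{Top}

In this chapter $L$ denotes a complete algebraically closed valued extension of $K$, with valuation ring $\CO_L$. We use the term $G$-covering for analytic spaces as well.

\subsection{Coverings of spaces with good reduction}\label{Good}

A \emph{good pair} $(B,E)$ over $L$ is the generic fiber of a smooth quasi-compact separated formal $\CO_L$-scheme with connected special fiber, together with a relative divisor with strict normal crossings. A unique point $\xi\in B$ reduces to the generic point of the special fiber. We call it the \emph{Gauss point}. The residue field of $\CH(\xi)$ is the function field of the special fiber. If the formal scheme is affine, the absolute value at $\xi$ is the supremum norm.

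\begin{Lem}\label{Split}
A $\BZ/p$-covering $V\to B$ of a good pair that has $p$ points over $\xi$ is trivial.
\end{Lem}

\begin{Proof}
The generic fiber of any nonempty formal open subscheme is connected and contains~$\xi$, and a section over it is determined by its value at~$\xi$. So we may work locally. Let the formal scheme be affine with ring $A^\circ$ and \'etale coordinates $x_1,\ldots,x_n$. Put $A:=A^\circ[1/p]$, and let $\tilde A$ be the ring of the special fiber.

We first show that $V\to B$ is \'etale. If not, then by purity it is ramified along a component of~$E$. After shrinking, $E$ is irreducible and defined by $x_1=0$. By Kummer theory $V$ is obtained by adjoining a $p$-th root of $x_1^a\psi$, where $p\nmid a$, and $\psi\in A$ has norm $1$ and a divisor divisible by~$p$. This function is a $p$-th power in $\CH(\xi)$, so its reduction is a $p$-th power in $\Frac\tilde A$. Hence $p$ divides $a+b$, where $b$ is the order of the reduction $\tilde\psi$ along $x_1=0$. Choose a closed point of this divisor where $\tilde\psi/x_1^b$ does not vanish. In its residue class, fix the values of $x_2,\ldots,x_n$. This gives an open unit disc, on which $\psi$ is a series in $\CO_L[[x_1]]$ whose reduction has order~$b$. By Weierstrass preparation it has exactly $b$ zeros there, counted with multiplicity. All these multiplicities are divisible by~$p$. Thus $p\mid b$ and $p\mid a$, which is a contradiction.

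Now consider the operators $\partial^{[\nu]}:=\prod_i\frac1{\nu_i!}(\partial/\partial x_i)^{\nu_i}$. They are the coefficients of the Taylor homomorphism $A^\circ\to A^\circ[[t_1,\ldots,t_n]]$. Inverting the elements of norm $1$ and completing, we see that they act on $\CH(\xi)$ with norm $\le1$. As $\CO(V)$ is \'etale over $A$, they also act on $\CO(V)$, and they commute with the homomorphisms $\CO(V)\to\CH(\xi)$ given by the points $\eta_1,\ldots,\eta_p$ over~$\xi$.

Let $M\subset(\Frac\tilde A)^p$ consist of the tuples of residue classes of those $b\in\CO(V)$ that have absolute value $\le1$ at all~$\eta_j$. This is an $\tilde A$-module stable under all $\partial^{[\nu]}$. Hence so is the ideal
\[J\ :=\ \{c\in\tilde A\mid (c,0,\ldots,0)\in M\}.\]
It is nonzero, because $\CO(V)\otimes_A\Frac A$ is dense in $\CH(\xi)^p$. At any closed point some Taylor coefficient of a nonzero element of $\tilde A$ is nonzero. Therefore $J=\tilde A$.

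So there is $b\in\CO(V)$ with $|b-1|<1$ at $\eta_1$ and $|b|<1$ at the other~$\eta_j$. These points form the Shilov boundary of~$V$, so $|b(b-1)|<1$ everywhere. Thus $V$ is the disjoint union of the nonempty open sets $|b|<1$ and $|b-1|<1$. A disconnected $\BZ/p$-torsor over $B$ is trivial.
\end{Proof}

\begin{Prop}\label{OnePoint}
Each connected component of a $G$-covering of a good pair contains exactly one point over the Gauss point.
\end{Prop}

\begin{Proof}
Replacing $G$ by the stabilizer of the component, we may assume that the covering $V$ is connected. The group $G$ acts transitively on the fiber over~$\xi$. If the stabilizer of a point of this fiber is a proper subgroup, it lies in a normal subgroup $N$ of index~$p$. Then $V/N$ is connected and has $p$ points over $\xi$, contradicting Lemma \ref{Split}.
\end{Proof}

\subsection{Balls and skeleta}\label{Balls}

We treat two situations simultaneously.
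\begin{itemize}
\item[(I)] $(X,D)$ is the generic fiber of a semistable pair, and $\tau\colon X^\an\to S$ is the canonical retraction onto the skeleton.
\item[(II)] $X=\BG_m^n$, and $D$ is the zero locus of a nondegenerate Laurent polynomial. Here $S\cong\BR^n$ is the set of monomial points and $\tau$ is the tropicalization map.
\end{itemize}
To a point $x\in X(L)$ and a number $0<r\le1$ in $|L|$ we attach a \emph{ball} $B(x,r)\subset X_L^\an$. For $r=1$ it is the fiber through $x$ of the map $X_L^\an\to S$. For $r<1$ it is the closed polydisc around $x$ given by
\[|t_i/t_i(x)-1|\ \le\ r\qquad(1\le i\le n).\]
In (II) the $t_i$ are the standard coordinates. In (I) we fix a chart $(*)$ around each point of $\CX_k$ and use the one at the reduction of~$x$. The $t_i$ are then $x_1,\ldots,x_m$ and the functions $z_j-c_j$, with $c_j\in\{0,1\}$ chosen to make them units. The chart identifies the residue class of $x$ with that of its image, and the polydisc is taken inside this residue class.

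Balls are compatible with extensions of~$L$, and $B(x',r)=B(x,r)$ for every $L$-point $x'$ of $B(x,r)$.

\begin{Lem}\label{BallGood}
Every ball $B$ forms a good pair with the divisor $B\cap D$.
\end{Lem}

\begin{Proof}
For $r<1$, the divisor is a union of coordinate hyperplanes for suitable coordinates on the polydisc. In (II) this follows from nondegeneracy, which also settles the case $r=1$. In (I) with $r=1$, let $Z$ be the stratum of the special fiber that contains the reduction of~$x$. In a chart $(*)$ in which $Z$ is cut out by $x_0,\ldots,x_m$, the ball is given by $|x_i|=|x_i(x)|$. The substitution $x_i=x_i(x)u_i$ with $u_0\cdots u_m=1$ yields a smooth formal model, on which the $z_j$ are part of a system of \'etale coordinates. These models glue, and their special fiber is a torus bundle over the irreducible variety~$Z$. If $Z$ is open in the special fiber, the model is simply the formal completion of $\CX$ along~$Z$.
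\end{Proof}

Write $[x]$ for the image in $X^\an$ of a point $x\in X(L)$. We need the following result of Berkovich; see \cite[Thm.\,5.2]{Ber99} and its proof for (I), and \cite[Ch.\,6]{Ber90} for~(II).

\begin{Thm}\label{Berk}
There is a strong deformation retraction $\Phi\colon X^\an\times[0,1]\to X^\an$ onto~$S$, such that $\Phi(\cdot,0)$ is the identity and $\Phi([x],r)$ is the image of the Gauss point of $B(x,r)$. It preserves the fibers of the proper map~$\tau$.
\end{Thm}

\subsection{Lifting the retraction}\label{Lift}

Let $\pi\colon Y\to X$ be a $G$-covering of $(X,D)$. Consider $y\in Y^\an$ and $0<r\le1$. Choose $L$ with $r\in|L|$ and a point $y_L\in Y(L)$ above~$y$. Let $V(y_L,r)$ be the connected component of $\pi^{-1}(B(\pi(y_L),r))$ that contains~$y_L$. By Lemma \ref{BallGood} and Proposition \ref{OnePoint} it has a unique point over the Gauss point. Let
\[\Psi(y,r)\ \in\ W(y,r)\ \subset\ Y^\an\]
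be the images of this point and of $V(y_L,r)$. Also set $\Psi(y,0):=y$ and $W(y,0):=\{y\}$.

A connected analytic space over $L$ stays connected over any extension of $L$ by \cite[\S7]{Duc09}, and the base change morphism is surjective. Moreover, any two choices of $y_L$ become equal over a common extension. So $\Psi(y,r)$ and $W(y,r)$ are independent of the choices. Both are $G$-equivariant, and $\pi(\Psi(y,r))=\Phi(\pi(y),r)$. The set $W(y,r)$ is compact and connected and contains~$y$.

\begin{Lem}\label{Fibers}
Let $\xi=\Phi(x,r)$ for some $x\in X^\an$, and let $\eta_1,\ldots,\eta_s$ be the points over~$\xi$. Then
\[\{y\in Y^\an\mid\Phi(\pi(y),r)=\xi\}\ =\ W(\eta_1,r)\sqcup\ldots\sqcup W(\eta_s,r),\]
and $\Psi(\cdot,r)$ has the constant value $\eta_j$ on $W(\eta_j,r)$.
\end{Lem}

\begin{Proof}
The case $r=0$ is clear. For $r>0$, every point of $V(y_L,r)$ lifts to a rational point over some extension of~$L$. This rational point gives rise to the same ball and the same connected component. Hence $W(y',r)=W(y,r)$ and $\Psi(y',r)=\Psi(y,r)$ for all $y'\in W(y,r)$.

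Now take $y$ in the left hand side. Then $\Psi(y,r)=\eta_j$ for some~$j$. Taking $y'=\eta_j$ gives $y\in W(\eta_j,r)$ and $\Psi(\eta_j,r)=\eta_j$. By equivariance the last equation holds for every~$j$. The lemma follows.
\end{Proof}

\begin{Thm}\label{Retract}
In both situations \textup{(I)} and \textup{(II)}, the map $\Psi$ is a $G$-equivariant strong deformation retraction of $Y^\an$ onto $\pi^{-1}(S)$.
\end{Thm}

\begin{Proof}
By construction $\Psi(y,1)$ lies over~$S$. If $\pi(y)\in S$, then $\Phi(\pi(y),r)=\pi(y)$, and so $\Psi(y,r)=y$ by Lemma \ref{Fibers}. It remains to prove continuity at a point $(y,r)$.

Apply Lemma \ref{Fibers} to $\xi:=\Phi(\pi(y),r)$, numbering the points so that $\Psi(y,r)=\eta_1$. Choose disjoint open neighborhoods $O_j$ of the compact sets $W(\eta_j,r)$. The map
\[\Theta\colon\ Y^\an\times[0,1]\longrightarrow X^\an\times[0,1],\qquad(y',r')\longmapsto\bigl(\Phi(\pi(y'),r'),r'\bigr)\]
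is proper by Theorem \ref{Berk}. So for all $(y',r')$ near $(y,r)$, the fiber of $\Theta$ through $(y',r')$ is contained in $\bigcup_jO_j\times[0,1]$. The connected set $W(y',r')$ then lies in $\bigcup_jO_j$ and contains the point $y'\in O_1$. Thus $\Psi(y',r')\in O_1$.

The map $\pi\circ\Psi$ is continuous, $\pi$ is proper, and $\eta_1$ is the only point over $\xi$ in the closure of~$O_1$. Together these facts imply that $\Psi(y',r')$ tends to $\eta_1$ as $(y',r')$ tends to $(y,r)$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{A}]
The first assertion is case (I) of Theorem \ref{Retract}. If the pair is smooth, then $(X^\an,D^\an)$ is a good pair and $S$ is its Gauss point. For connected $Y$ the set $\pi^{-1}(S)$ is then a single point by Proposition \ref{OnePoint}.
\end{Proof}

\begin{Cor}\label{Weight}
In situation \textup{(I)} assume that $Y$ is smooth, and let $\ell\ne p$.
\begin{itemize}
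\item[(a)] The dual complex of any strictly semistable model of $Y$ is homotopy equivalent to $\pi^{-1}(S)$.
\item[(b)] The weight zero part of $H^i(Y,\BQ_\ell)$ is $H^i(\pi^{-1}(S),\BQ_\ell)$.
\item[(c)] If the pair is smooth and $i>0$, the monodromy operator on $H^i(Y,\BQ_\ell)$ satisfies $N^i=0$.
\end{itemize}
\end{Cor}

\begin{Proof}
For (a) apply Theorem \ref{Berk} to the model of~$Y$. By \cite{Ber00} the weight zero part is the cohomology of the topological space $Y^\an$, which gives (b). Finally, the weights on $H^i$ lie between $0$ and $2i$ and $N$ lowers them by~$2$, so (b) implies (c).
\end{Proof}

\section{Unit roots}\label{Unit}

\subsection{Acyclic points}

In this chapter a \emph{model} is an integral separated flat $R$-scheme of finite type, not necessarily proper. A \emph{modification} is a proper birational morphism of models. Any finite diagram of models descends to the ring of integers of a finite extension of~$\BQ_p$. The normalization of a model in a finite extension of its function field is finite, descends in the same way, and has generically reduced special fiber; see \cite[\S2.1]{GP}. We may therefore use results for noetherian schemes, such as purity of the branch locus over a smooth model.

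We use \'etale cohomology with coefficients in $\BF_p$ and $\BQ_p$ only for proper morphisms. For these, base change and constructibility hold also in characteristic~$p$. If a finite group $\Gamma$ acts on a projective scheme, the $\BQ_p$-cohomology of the quotient is the space of $\Gamma$-invariants. Formation of the quotient commutes with passage to a fiber up to a universal homeomorphism.

\begin{Def}
Let $\CY$ be a normal model. A closed point $y\in\CY_k$ is \emph{acyclic} if for every modification $\CY_1\to\CY$ there is a modification $\CY_2\to\CY_1$ such that the map of fibers over $y$ induces zero on $H^q(\,\cdot\,,\BQ_p)$ for all $q>0$.
\end{Def}

This depends only on a neighborhood of $y$, since modifications of open subschemes can be extended. Both $\CY_1$ and $\CY_2$ may always be replaced by larger modifications.

\subsection{Curves}

The following is a local form of Raynaud's theorem. We include a proof for completeness.

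\begin{Prop}\label{Curves}
Let $\CC$ be a smooth model of relative dimension~$1$, and $\CZ$ its normalization in a connected \'etale $G$-covering of the generic fiber. Let $\CZ'\to\CZ$ be a modification with $\CZ'$ normal, and $z\in\CZ_k$ a closed point. Then the fiber $\CZ'_z$ is connected, and $H^q(\CZ'_z,\BF_p)=0$ for all $q>0$.
\end{Prop}

\begin{Proof}
The fiber is connected by Zariski's main theorem. It is proper of dimension $\le1$ over~$k$, so the Artin--Schreier sequence gives the vanishing for $q\ge2$. A modification of $\CZ'$ has connected fibers and hence induces an injection on~$H^1$. So we may assume that $G$ acts on~$\CZ'$.

Let $Z$ and $C$ be the henselizations of $\CZ$ at $z$ and of $\CC$ at its image, and put $Z':=\CZ'\times_\CZ Z$. Then $C=Z/P$ for the stabilizer $P$ of~$z$. Suppose that $H^1(\CZ'_z,\BF_p)=H^1(Z',\BF_p)$ is nonzero. Since $P$ is a $p$-group, it fixes a nonzero class. This class defines a connected \'etale $\BZ/p$-covering $Z''\to Z'$, whose function field is Galois over that of $C$ with a $p$-group~$P'$.

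The normalization of an irreducible component of $Z_k$ is a strictly henselian trait. It maps to~$Z'$, and $Z''$ splits over it. Therefore a decomposition group in $P'$ over the generic point of $C_k$ is a proper subgroup. It lies in a normal subgroup of index~$p$. The corresponding connected $\BZ/p$-covering of $C$ is \'etale over the generic fiber and split at the generic point of~$C_k$. By purity it is \'etale. This is impossible, because $C$ is strictly henselian.
\end{Proof}

\subsection{Totally ramified fibrations}

\begin{Prop}\label{Fibration}
Let $\CX$ be a smooth model of relative dimension $n\ge1$, and $\CY$ its normalization in an \'etale $G$-covering $Y$ of the generic fiber. Let $x\in\CX_k$ be a closed point with only one point of $\CY$ above it. After shrinking $\CX$ around $x$, there is a smooth morphism $\varphi\colon\CX\to\BA^{n-1}_R$ with $\varphi(x)=0$ and the following property. For every $b\in R^{n-1}$ that reduces to~$0$, the normalization of the curve $\CX_b:=\varphi^{-1}(b)$ in the restriction $Y_b$ of $Y$ has only one point above~$x$.
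\end{Prop}

\begin{Proof}
We may assume that $\CX$ is affine, that $\CX_k$ is irreducible, and that there are \'etale coordinates $x_1,\ldots,x_n$ vanishing at~$x$. Let $N$ run through the normal subgroups of index $p$ of~$G$. The morphism $\CY/N\to\CX$ is not \'etale over~$x$. By purity it is not \'etale over the generic point of~$\CX_k$. As its special fiber is generically reduced, the residue field extension there is inseparable of degree~$p$. So there are regular functions $g_N$ and $u\ne0$ on $\CX_k$, with $dg_N\ne0$, such that over $u\ne0$ each $\CY/N\to\CX$ is flat and has the special fiber $w^p=g_N$.

We claim that there are polynomials $P_2,\ldots,P_n\in t\,k[t]$ such that the formal arc $\gamma:=(t,P_2(t),\ldots,P_n(t))$ through $x$ satisfies
\[u\circ\gamma\ne0\qquad\text{and}\qquad\tfrac{d}{dt}(g_N\circ\gamma)\ne0\quad\text{for all }N.\]
First choose them so that $u$ and all nonzero partial derivatives $\partial_ig_N$ have nonzero pullback. Suppose that $\frac d{dt}(g_N\circ\gamma)=0$ for some~$N$. Then $\partial_ig_N\ne0$ for some $i\ge2$. For large $M$, replacing $P_i$ by $P_i+t^M$ adds to $g_N\circ\gamma$ a series of order exactly $M+\ord(\partial_ig_N\circ\gamma)$. We choose $M$ so that this order is prime to~$p$, and so large that all inequalities already achieved persist. Finitely many such steps prove the claim.

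Lift the $P_i$ to $R[t]$ and put $\varphi:=(x_i-P_i(x_1))_{i\ge2}$. Let $\zeta$ be the generic point of the component through $x$ of the special fiber of~$\CX_b$. The local ring of $\CX_b$ at $\zeta$ is a valuation ring. By the claim, $\CY/N$ is finite flat over it, and its closed fiber is the spectrum of an inseparable field extension of degree~$p$. So it is normal and not \'etale. Hence the normalization of $\CX_b$ in $Y_b/N$ is not \'etale over~$x$, and cannot have $p$ points above~$x$. Thus the stabilizer of a point above $x$ of the normalization in $Y_b$ lies in no~$N$. It is therefore equal to~$G$.
\end{Proof}

\subsection{Local acyclicity}

We use the stable modification theorem \cite[Thms.\,1.1, 1.2, 1.5]{Tem}. It concerns a flat, not necessarily proper, relative curve with smooth generic fiber over an integral base. After an alteration of the base, which may be taken normal, this curve has a minimal semistable modification. The modification is projective, does not change the generic fiber, and is unique up to unique isomorphism.

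\begin{Thm}\label{Local}
Let $\CX$ be a smooth model and $\CD$ a relative divisor with strict normal crossings. Let $\CY$ be the normalization of $\CX$ in a connected $G$-covering of $(X,D)$. Then every closed point $y\in\CY_k$ is acyclic.
\end{Thm}

\begin{Proof}
First suppose that $\CD=\varnothing$. We use induction on the relative dimension~$n$, the case $n=0$ being trivial. If $P$ is the stabilizer of~$y$, then $\CY/P\to\CX$ is \'etale at the image of~$y$. Replacing $\CX$ by an affine neighborhood of that image, we may assume that $y$ is the only point over its image $x\in\CX$. Take $\varphi\colon\CX\to\CA:=\BA^{n-1}_R$ as in Proposition \ref{Fibration}.

Let $\CY_1\to\CY$ be a modification, which we may assume to be projective. The generic fiber of $\CY_1\to\CA$ is the same smooth curve as that of $\CY\to\CA$. Make $\CY_1$ flat by blowing up $\CA$ and taking the strict transform \cite{RG}, and then apply the stable modification theorem. After enlarging the alteration we obtain
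\begin{itemize}
\item a normal projective alteration $\CS\to\CA$ with an action of a finite group $\Gamma$, such that $\CA_1:=\CS/\Gamma$ is a modification of~$\CA$, and
\item a semistable curve $\CC\to\CS$ with a projective morphism $\CC\to\CY_1\times_\CA\CS$, which identifies $\CC$ with $\CY\times_\CA\CS$ over a dense open subscheme of~$\CS$.
\end{itemize}
By uniqueness the action of $\Gamma$ lifts to~$\CC$. The quotient $\CY_2:=\CC/\Gamma$ is a modification of~$\CY_1$.

Consider the proper morphism $\CC_y\to\CS_0$ between the fibers over the closed points $y$ and~$0$. Let $s\in\CS_0$ be a closed point. Choose $\sigma\in\CS(R)$ passing through~$s$, with generic point in the dense open subscheme above, and let $b\in\CA(R)$ be its image. The curve $\sigma^*\CC$ is semistable with the smooth generic fiber~$Y_b$, so it is normal. It is also proper over~$\CX_b$. Near $x$ it is therefore a normal modification of the normalization of $\CX_b$ in~$Y_b$, which has just one point above~$x$. By Proposition \ref{Curves}, the fiber of $\sigma^*\CC$ over $x$ has the $\BF_p$-cohomology of a point, and hence also the $\BQ_p$-cohomology of a point. But this is precisely the fiber of $\CC_y\to\CS_0$ over~$s$.

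Proper base change now shows that $H^q(\CS_0,\BQ_p)\to H^q(\CC_y,\BQ_p)$ is an isomorphism. Taking $\Gamma$-invariants gives
\[H^q(\CA_{1,0},\BQ_p)\ \xrightarrow{\ \sim\ }\ H^q(\CY_{2,y},\BQ_p).\]
By the induction hypothesis for the trivial covering of~$\CA$, some modification $\CA_2\to\CA_1$ kills the left hand side for all $q>0$. The dominant component of $\CY_2\times_{\CA_1}\CA_2$ then kills the right hand side. So $y$ is acyclic.

In general, we may assume that $\CD$ is defined by $z_1\cdots z_r=0$, where the $z_j$ are part of a system of \'etale coordinates. Adjoining $|G|$-th roots of $z_1,\ldots,z_r$ yields another smooth scheme $\CX^\natural$ over~$R$. Let $\CY^\natural$ be a connected component of the normalization of $\CY\times_\CX\CX^\natural$. By Abhyankar's lemma its generic fiber is \'etale over that of $\CX^\natural$. So by the first case its closed points are acyclic. Moreover $\CY=\CY^\natural/\Lambda$ for a finite group~$\Lambda$.

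Given $\CY_1$, let $\CY_1^\natural$ be its normalization in the function field of~$\CY^\natural$. Choose a modification $\CY_2^\natural\to\CY_1^\natural$ that kills the higher cohomology at all points over~$y$. After enlarging it, we may assume that it is projective over $\CY^\natural$ and that $\Lambda$ acts on it. Then $\CY_2:=\CY_2^\natural/\Lambda$ is a modification of~$\CY_1$. It has the required property, because the cohomology of its fiber over $y$ injects into that of~$\CY_2^\natural$.
\end{Proof}

\subsection{Global consequences}

Now let $(\CX,\CD)$ and $Y$ be as in Theorem \ref{B}, and let $\CY$ be the normalization of $\CX$ in~$Y$. All cohomology groups in this section have coefficients in~$\BQ_p$.

\begin{Prop}\label{Global}
For any modification $\CY_1\to\CY$ and any $i$, there is a modification $\CY_2\to\CY_1$ such that $H^i(\CY_{1,k})$ and $H^i(\CY_k)$ have the same image in $H^i(\CY_{2,k})$.
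\end{Prop}

\begin{Proof}
Let $\CF^q$ be the $q$-th direct image of $\BQ_p$ under $\CY_{1,k}\to\CY_k$. These sheaves are constructible, almost all of them vanish, and $\CF^0=\BQ_p$ because $\CY$ is normal. We claim that some further modification induces the zero map on $\CF^q$ for all $q>0$. Take an irreducible locally closed subset on which $\CF^q$ is lisse. By Theorem \ref{Local} we can kill the stalk at one of its closed points. This stalk maps isomorphically to the geometric generic stalk, so the map then vanishes on a dense open part of the subset. The claim follows by noetherian induction.

The Leray spectral sequence defines a filtration $H^i(\CY_{1,k})=F^0\supset\ldots\supset F^i$. Here $F^a/F^{a+1}$ is a subquotient of $H^a(\CY_k,\CF^{i-a})$, and $F^i$ is the image of $H^i(\CY_k)$. A modification as in the claim sends $F^a$ into the new $F^{a+1}$ for every $a<i$. So it suffices to apply the claim $i$ times.
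\end{Proof}

\begin{Lem}\label{Etale}
The morphism $\CY_k\to\CX'_k$ is a universal homeomorphism.
\end{Lem}

\begin{Proof}
By Proposition \ref{OnePoint} the scheme $\CY_k$ is irreducible. Let $I\subset G$ be the inertia group at its generic point. It is a normal subgroup that acts trivially on the reduced scheme underlying~$\CY_k$. Thus $\CY_k\to(\CY/I)_k$ is a universal homeomorphism. By purity $\CY/I$ is \'etale over $\CX\smallsetminus\CD$. It is tamely ramified along~$\CD$, whose generic points have characteristic~$0$. By \cite[XIII, Cor.\,5.3]{SGA1} its inertia groups at the closed points of $\CD_k$ have order prime to~$p$, so they are trivial. Hence $\CY/I$ is \'etale over~$\CX$. Since $I$ acts trivially on every \'etale subcovering, we have $\CY/I=\CX'$.
\end{Proof}

For a proper model $\CZ$ with generic fiber $Z$ there is a functorial specialization map $\spe\colon H^i(\CZ_k)\to H^i(Z)$. Suppose that $\CZ$ comes from a regular proper scheme with strictly semistable reduction over the integers of a finite extension $K_1$ of~$\BQ_p$. Then $\spe$ is an isomorphism onto the invariants under the inertia group of~$K_1$, by Wu \cite[Prop.\,1.1, Thm.\,1.1]{Wu}.

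\medskip
\begin{Proof}[Proof of Theorem \ref{B}]
Pullback under a proper surjection onto a smooth projective variety over $K$ is injective. Together with Wu's theorem for $\CX'$, this shows that the map in question is injective. By Lemma \ref{Etale} it remains to show that any $c\in H^i(\tilde Y)^\ur$ comes from $H^i(\CY_k)$.

Choose a projective model of $\tilde Y$ that dominates~$\CY$. By de Jong \cite[Thm.\,6.5]{dJ} it has a projective strictly semistable alteration~$\CZ$, defined over a field so large that its inertia group fixes~$c$. By Wu's theorem, the pullback of $c$ is $\spe(c')$ for some $c'\in H^i(\CZ_k)$.

Choose a projective alteration $\CZ'\to\CZ$ whose function field is Galois over that of~$Y$, such that the Galois group $\Gamma$ acts on~$\CZ'$. Then $\CY_1:=\CZ'/\Gamma$ is a modification of~$\CY$ whose generic fiber $Y_1$ dominates~$\tilde Y$. Pull $c'$ back to $\CZ'_k$ and average over~$\Gamma$. This gives a class $c_1\in H^i(\CY_{1,k})$ such that $\spe(c_1)$ is the pullback of $c$ to~$Y_1$.

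By Proposition \ref{Global} there are a modification $\CY_2\to\CY_1$ and a class $c_0\in H^i(\CY_k)$ with the same pullback to $\CY_{2,k}$ as~$c_1$. Hence $c$ and the image of $\spe(c_0)$ in $H^i(\tilde Y)$ agree on the generic fiber of~$\CY_2$. By the injectivity of pullback they are equal.
\end{Proof}

\section{Double coverings in residue characteristic 2}\label{Double}

From now on let $p=2$.

\subsection{Odd decompositions in several variables}

For a Laurent polynomial $f=\sum_ma_mx^m$ and $u\in\BR^n$ set
\[v_u(f)\ :=\ \min_m\bigl(v(a_m)+\langle m,u\rangle\bigr).\]
This is the valuation at the monomial point $\xi_u\in S$. Choose an extension $L$ and $c\in(L^\times)^n$ with $v(c)=u$. The \emph{initial form} $\init_u(f)$ is the reduction of $f(cx)$ after division by a constant of valuation $v_u(f)$. We call $g$ \emph{odd} if it has no terms with even exponent.

\begin{Prop}\label{Odd}
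Every Laurent polynomial $f$ over $K$ can be written as $f=h^2+g$ with $g$ odd. For any such decomposition and any $u$ we have
\[v_u(h^2)=v_u(f_e)\qquad\text{and}\qquad v_u(f)=\min\{v_u(f_e),v_u(g)\}.\]
If $f_e\ne0$, then $\init_u(h)^2=\init_u(f_e)$.
\end{Prop}

\begin{Proof}
Let $M$ be the set of $m\in\BZ^n$ for which $2m$ lies in the Newton polytope of~$f$, and try $h=\sum_{m\in M}c_mx^m$. Every even exponent of $h^2$ lies in~$2M$. The coefficient of $x^{2m}$ in $h^2$ is a quadratic form $q_m$ with integral coefficients and $q_m\equiv c_m^2\bmod 2$. These forms have no common zero except~$0$, as one sees by choosing $m$ with $v(c_m)$ minimal. Hence they define a finite, and thus surjective, morphism $\BA_K^M\to\BA_K^M$. So we can arrange that the even part of $h^2$ is~$f_e$.

In characteristic $2$ all exponents of $\init_u(h)^2$ are even. Therefore $h^2$ has the same valuation and initial form as its even part~$f_e$. Since $v_u(f_e)\ge v_u(f)$, the formula for $v_u(f)$ follows.
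\end{Proof}

For the rest of the chapter let $f$ be as in Theorem \ref{C}, and fix such a decomposition.

\begin{Prop}\label{Square}
The function $f$ is a square in $\CH(\xi_u)$ if and only if $v_u(g)>v_u(f_e)+2$. In that case $\init_u(f_e)$ is a monomial.
\end{Prop}

\begin{Proof}
If the inequality holds, then $f=h^2(1+g/h^2)$ is a square by the binomial series.

Conversely, suppose that $f$ is a square. Then $\init_u(f)$ is a square. It is also squarefree by nondegeneracy, so it is a monomial with even exponent. It is therefore equal to $\init_u(f_e)=\init_u(h)^2$, and $\gamma:=v_u(g)-v_u(f_e)$ is positive. Assume that $\gamma\le2$. We work over the field $L$ above, with residue field $k_L$, so that the residue field at the monomial point is $k_L(x_1,\ldots,x_n)$. The equation $1+g/h^2=(1+t)^2$ forces $t$ to have valuation $\gamma/2$. Rescaling and reducing, we obtain
\[\bar t^{\,2}=\bar g\quad\text{if }\gamma<2,\qquad\qquad\bar t^{\,2}+\bar t=\bar g\quad\text{if }\gamma=2,\]
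where $\bar g$ is a constant multiple of $\init_u(g)/\init_u(h)^2$. Thus $\bar g$ is a nonzero odd Laurent polynomial. By integrality $\bar t$ is a Laurent polynomial, and it is not constant. Choose a linear form whose maximum on the exponents of $\bar t$ is positive and attained at a single exponent~$m$. Then $x^{2m}$ occurs in~$\bar g$, which is a contradiction.
\end{Proof}

\subsection{Counting spheres}

\begin{Proof}[Proof of Theorem \ref{C}]
The variety $z^2=f$ is smooth, and it is a $\BZ/2$-covering as in situation~(II). By Theorem \ref{Retract} it suffices to describe $\pi^{-1}(S)$.

For $m\in\BZ^n$, let $U_m\subset\BR^n$ be the set of $u$ for which $x^m$ is the only term of $f^\sharp$ of minimal valuation. This is an open convex polyhedron, and it is nonempty precisely if $m$ is a vertex of~$f^\sharp$. By Proposition \ref{Square}, the point $\xi_u$ has two preimages if and only if $u$ lies in the disjoint union $U$ of the $U_m$ with $m$ even. Over each of these convex sets, $\pi$ is a trivial topological covering. Over the complement of $U$ it is bijective. As $\pi$ is proper, any section over $U$ extends continuously to~$\BR^n$. So $\pi^{-1}(S)$ is obtained from $\BR^n$ by attaching, for each even vertex~$m$, a second copy of the closure $\overline U_m$ along its boundary.

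By Proposition \ref{Odd} the difference $v_u(f^\sharp)-v_u(f)$ is bounded, so $f^\sharp$ has the Newton polytope~$\Delta$. The recession cone of $\overline U_m$ is therefore the normal cone of $\Delta$ at~$m$. If $m$ lies on the boundary of~$\Delta$, then $\overline U_m$ is unbounded and contains no line. It then deformation retracts onto its boundary, and the second copy does not affect the homotopy type. If $m$ is an interior point, $\overline U_m$ is a closed ball of dimension~$n$. It is attached to the contractible space $\BR^n$ and contributes one sphere.
\end{Proof}

\section{Examples}\label{Examples}

\subsection{Thresholds}

For the Legendre polynomial $f=x(x-1)(x-a)$ with $v(a)>0$ we can take $g=x^3+ax$, so that $f^\sharp=x^3-4(1+a)x^2+ax$. The exponent $2$ is a vertex exactly if $v(a)>4$. This recovers the threshold for multiplicative reduction in \cite[\S5.1]{GP}.

In any dimension consider
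\[f\ =\ a+x_1+\ldots+x_n+(x_1\cdots x_n)^{-1}\qquad\text{with }v(a)<0.\]
It is nondegenerate, because the exponents of each initial form span a unimodular simplex. Here $f^\sharp=f+3a$. So the Berkovich space of $z^2=f$ is homotopy equivalent to a sphere of dimension $n$ if $v(a)<-2$, and it is contractible otherwise.

\subsection{Moduli of hyperelliptic curves}

Let $g\ge1$ and $m\ge1$. Over $M_{0,2g+2}$, consider the covering that parametrizes bases, up to a common sign, of the $2^m$-torsion in the jacobian of the associated hyperelliptic curve. Ordering the branch points trivializes the $2$-torsion. So every connected component of this covering is Galois with a $2$-group. Let $Y$ be the normalization of $\overline M_{0,2g+2}$ in such a component.

\begin{Cor}
The $2$-adic Berkovich space of $Y$ is contractible. For any projective resolution $\tilde Y$ and all $i>0$, the cohomology $H^i(\tilde Y,\BQ_2)$ has no unit roots.
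\end{Cor}

\begin{Proof}
The scheme $\overline M_{0,2g+2}$ over $R$ and its boundary form a smooth projective pair. Its special fiber is an iterated blowup of projective space in smooth centers. It is thus simply connected and has no higher $\BQ_2$-cohomology. Now apply Theorems \ref{A} and~\ref{B}.
\end{Proof}

\subsection{A double plane with infinite monodromy}

\begin{Proof}[Proof of Theorem \ref{D}]
Choose $a\in R$ with $v(a)=\frac1{90}$, and consider the form of degree~$9$
\[g(x,y)\ :=\ (x^3-a^3y^3)(x^6+x^5y+\ldots+y^6).\]
Over $k$, take the linear system of plane curves of degree $12$ spanned by $1+g$ and the monomials in $x,y$ of degrees $10$, $11$ and~$12$. It defines an immersion away from the origin, and the origin is not a base point. By Bertini's theorem there is an $R$-linear combination $e$ of these monomials such that $1+g+e=0$ defines a smooth curve of degree $12$ in $\BP^2_R$. Let $Y$ be the double plane $z^2=1+g+e$.

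Let $C_1$ and $C_2$ be the smooth projective curves with the affine equations $z^2=1+t^9$ and $g(x,y)=1$. Consider the open analytic subspaces
\[U_1:=\bigl\{0<|t|<|2|^{19/90}\bigr\}\subset C_1^\an,\qquad U_2:=\bigl\{|x|,|y|<|a|^{-1}\bigr\}\subset C_2^\an.\]
Their complements are finite disjoint unions of points and closed discs. Indeed, the substitution $z=1+2w$, $t=4^{1/9}s$ gives the smooth model $w^2+w=s^9$ of~$C_1$. The complement of $U_1$ consists of the two points $s=0$ and the closed disc $|s|\ge|a|^{-1}$ in the residue class at infinity. The map $(x:y)\colon C_2\to\BP^1$ is a tame cyclic covering, totally ramified over the zeros of~$g$. The complement of $U_2$ is the inverse image of the set $|g|\le|a|^9\max(|x|,|y|)^9$. This set consists of nine disjoint closed discs with one branch point in each, and so its inverse image consists of nine closed discs. It follows that the maps $H^1_c(U_i)\to H^1(C_i)$ are surjective. Here we use the \'etale cohomology of \cite{Ber93} with coefficients $\BZ/\ell^m$ and pass to the limit to obtain coefficients~$\BQ_\ell$.

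On $U_1\times U_2$ we have $|tx|,|ty|<|2|^{1/5}$ and hence $|e(tx,ty)|<|4|$. The binomial series thus defines a morphism
\[\psi\colon\ U_1\times U_2\longrightarrow Y^\an,\qquad(t,z,x,y)\longmapsto\Bigl(tx,\ ty,\ z\sqrt{1+\tfrac{e(tx,ty)}{1+t^9}}\ \Bigr).\]
It is a $\mu_9$-torsor over an open subspace of $Y^\an$, for the action $(t,x,y)\mapsto(\zeta t,\zeta^{-1}x,\zeta^{-1}y)$. Put
\[E:=\bigl(H^1_c(U_1)\otimes H^1_c(U_2)\bigr)^{\mu_9},\qquad E':=\bigl(H^1(C_1)\otimes H^1(C_2)\bigr)^{\mu_9}.\]
The natural map $E\to E'$ is surjective and preserves the intersection pairing, which is nondegenerate on~$E'$. The trace map of $\psi$ induces a map $E\to H^2(Y)$ that multiplies this pairing by~$9$. Any element of its kernel therefore maps to zero in~$E'$. So $E'$ is a subquotient of $H^2(Y)$ as a representation of the Galois group of a finite extension of~$\BQ_2$.

It remains to see that inertia has infinite image on~$E'$. The curve $C_2/\mu_3$ has the equation $w^3=g(s,1)$. This covering of the line splits over the annulus $|a|<|s|<1$. It has a single point over each of the Gauss points $|s|=1$ and $|s|=|a|$, where the reduction of $g$ is not a cube. Its skeleton therefore contains a loop, and its jacobian has positive toric rank. Hence inertia has infinite image on the eigenspace of $H^1(C_2)\otimes\overline\BQ_\ell$ for some character of $\mu_9$ of order~$3$. On the other hand $C_1$ has good reduction, and $H^1(C_1)\otimes\overline\BQ_\ell$ contains every nontrivial character of~$\mu_9$. So inertia has infinite image on $E'$, and thus on $H^2(Y,\BQ_\ell)$.
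\end{Proof}

By Theorems \ref{A} and \ref{B} this surface has a contractible Berkovich space and no unit roots in positive degree. Its monodromy operator on $H^2$ satisfies $N\ne0$ and $N^2=0$. So the exponent in Corollary \ref{Weight}\,(c) is optimal for $i=2$.

\end{document}
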